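\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{{\hfill\rule{1.2ex}{1.2ex}}}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}[1][Proof]{\par\noindent{\bf #1:}}{\qed\par\medskip}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\PP{{\bf P}}
\def\Tors{\mathop{\rm Tors}}

\title{Inversions of the monodromy of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A'Campo proved that an involution conjugates the monodromy of a real isolated hypersurface singularity to its inverse, and that on rational homology no reality assumption is needed. We determine how far these statements extend in two directions. If a singularity is only isomorphic to its complex conjugate, its geometric monodromy is inverted by a diffeomorphism of order $2^k$ for some $k$. In every dimension $n\ge2$, every $k\ge1$ occurs as the least possible exponent, already on integral homology. Thus a monodromy can be invertible without being strongly invertible. In the same dimensions, the rational theorem holds over a commutative ring $R$ if and only if $pR=p^2R$ for all primes $p$. The examples come from a realization theorem for finite $\Z[t,t^{-1}]$-modules.
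\end{abstract}

\noindent
{\bf Introduction.}
Consider a holomorphic germ $f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point, with Milnor fiber $F$ and geometric monodromy $T$. The lattice $M(f):=\tilde H_n(F,\Z)$ is a module over $\Lambda:=\Z[t,t^{-1}]$, where $t$ acts as $T_*$. An {\it inversion} of a $\Lambda$-module is an additive automorphism $c$ with $ct=t^{-1}c$. It is {\it strong} if $c^2=1$. For a commutative ring $R$, an {\it inversion over $R$} of the singularity is an $R$-linear inversion of $M(f)\otimes R$.

A'Campo [AC2] showed that for real $f$ complex conjugation carries $T$ to $T^{-1}$. For integral homology this goes back to Gusein-Zade [G-Z]. It follows that all plane curve singularities have a strong inversion over $\Z$. Improving a result of Schulze over $\R$, A'Campo also showed that every complex hypersurface singularity has a strong inversion over $\Q$ ([AC2], Theorem 1). He asked whether this is true over $\Z$, and expected the geometric statement to fail for $n\ge2$. These problems are taken up again in the recent surveys [AC-P] and [A2].

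Call a hypersurface germ {\it self-conjugate} if it is analytically isomorphic to its complex conjugate. Such a germ always has an inversion, so only the order of the inversion is in question.

\begin{Th}
{\rm (a)} The geometric monodromy of a self-conjugate isolated hypersurface singularity is conjugate to its inverse by a diffeomorphism of the Milnor fiber whose order is a power of $2$.

{\rm (b)} Let $n\ge2$, let $p$ be a prime, and suppose that $2^k$ does not divide $p^2-1$. There are a self-conjugate isolated singularity in $\C^{n+1}$ and a power $q$ of $p$, such that {\rm (a)} holds with a diffeomorphism of order $2^k$, and every inversion over $\Z/q$ has order divisible by $2^k$.
\end{Th}

For $p=2$ every $k\ge1$ is allowed. Taking $k\ge2$ gives the following.

\begin{Cor}
For every $n\ge2$ there is an isolated singularity in $\C^{n+1}$ whose geometric monodromy is conjugate to its inverse, while neither its geometric nor its integral monodromy is strongly invertible. It is isomorphic to its complex conjugate, but is not topologically equivalent to a singularity with real equation.
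\end{Cor}

Invertible classical knots that are not strongly invertible were found by Hartley [H] and Whitten [W]. Varieties that are isomorphic to their conjugates but have no real form go back to Earle and to Shimura [Sh].

The second theorem finds all rings that can replace $\Q$ in A'Campo's theorem for isolated singularities.

\begin{Th}
Let $n\ge2$ and let $R$ be a commutative ring. The following are equivalent.

{\rm (i)} Every isolated hypersurface singularity in $\C^{n+1}$ has a strong inversion over $R$ that carries the Seifert form to its transpose.

{\rm (ii)} Every isolated hypersurface singularity in $\C^{n+1}$ has an inversion over $R$.

{\rm (iii)} $pR=p^2R$ for every prime $p$.
\end{Th}

So strong invertibility holds over every field. It holds for all singularities over $\Z/m$ exactly when $m$ is squarefree, and over no proper subring of $\Q$. By A'Campo's result on curves, the bound $n\ge2$ is optimal in both theorems.

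For $k\ge1$ let $\omega$ be a primitive $2^{k-1}$-th root of unity. The map
$$
J_k(x,y,w):=(\omega\bar y,\bar x,\bar w)
$$
is an antilinear automorphism of $\C^3$ of order $2^k$. All our examples come from the next theorem.

\begin{Th}
Let $P$ be a finite $\Lambda$-module and let $m\ge2$ satisfy $mP=0$. There is a polynomial $f$ on $\C^3$ with an isolated singularity at $0$, of multiplicity $d$ say, such that for $V:=M(f)/m^2M(f)$ and $u:=t^d-1$ we have an isomorphism of $\Lambda$-modules
$$
P\;\cong\;{\rm Image}\Big(\{x\in V\mid mx\in uV\}\longrightarrow V/(mV+uV+\ker u|_V)\Big).
$$
If $P$ has an inversion $j$ with $j^{2^k}=1$, then $f$ can be chosen with $f(J_kx)=\overline{f(x)}$.
\end{Th}

An inversion $c$ of $V$ satisfies $cu=-t^{-d}uc$, so it preserves all the submodules in this formula. Hence {\it every inversion of $V$ induces an inversion of $P$, whose order divides that of $c$}. Adding the square of a new variable to $f$ only changes the sign of $T_*$, and so does not change the inversions. It therefore suffices to construct examples with $n=2$.

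\medskip
\begin{Proof}[Proof of Theorem 2, from Theorem 3]
Assume (iii). The Seifert matrix $S$ is unimodular and $T_*=\pm({}^tS)^{-1}S$. Hence a matrix $c$ with ${}^tc\,S\,c={}^tS$ conjugates $T_*$ to $T_*^{-1}$. A theorem of Gow [G], see also [H-S], says that for an invertible matrix $S$ over any field there is such a $c$ with $c^2=1$. A solution over $\Q$ has its entries in $\Z[1/b]$ for some squarefree $b$. If $p=p^2r$ in $R$, then $pr$ is idempotent, and $R$ is the product of $R/pR$ and a ring in which $p$ is invertible. So $R$ is the product of a $\Z[1/b]$-algebra and of $\F_p$-algebras, $p\mid b$. Gow's theorem for $\Q$ and for these $\F_p$ gives (i). Clearly (i) implies (ii).

Suppose that $pR\ne p^2R$. Let $P=\F_{p^3}$, where $t$ acts by a generator of the multiplicative group. Since $-1$ is not a power of $p$ modulo $p^3-1$, the elements $t$ and $t^{-1}$ have different minimal polynomials. So $P$ has no inversion. Take $f$ and $V$ from Theorem 3 with $m=p$. Then $V$ is not isomorphic to the module $\bar V$ obtained from it by replacing $t$ by $t^{-1}$.

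Assume that $f$ has an inversion over $R$. Some localization $R'$ of $R/p^2R$ is a local ring in which $p\ne0$, and $V\otimes R'\cong\bar V\otimes R'$. A group $(\Z/p^2)^a\oplus(\Z/p)^b$ is determined by its tensor product with $R'$: this module needs exactly $a+b$ generators, and $p$ times it needs exactly $a$. Hence $V\otimes_\Lambda E$ and $\bar V\otimes_\Lambda E$ have the same order for every finite $\Lambda$-module $E$. By Pontryagin duality, so do ${\rm Hom}_\Lambda(V,E)$ and ${\rm Hom}_\Lambda(\bar V,E)$ for every such $E$. We conclude with the counting argument of Lov\'asz. Sorting the homomorphisms by their images, we see by induction on $|E|$ that $V$ and $\bar V$ have equally many surjections onto $E$. For $E=V$ this gives $\bar V\cong V$, a contradiction.
\end{Proof}

\noindent
{\bf Question:} Can one take $q=p^2$ in Theorem 1? By Theorem 2 one cannot take $q=p$ when $k\ge2$. We also leave undecided the particular singularity of multiplicity $45$ proposed in [AC2].

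\medskip
In Section {\bf 1} we construct a form $g$ such that $P$ is the torsion of $H_1(\{g=1\})$. Torsion in such groups was exhibited by Cohen, Denham and Suciu [C-D-S]. We produce it with curves that split in a cyclic covering, a tool familiar from the study of Zariski pairs, see [To].

In Sections {\bf 2} and {\bf 3} we add to $g$ a form of high degree and prove Theorem 3. The decomposition of the Milnor fiber used there follows the method of Iomdin, L\^e and Siersma [Si]. We give it in full, because our $g$ is not reduced. The idea that the first homology of a cyclic covering of the plane is reflected in the monodromy of a surface singularity is due, over $\C$, to Artal Bartolo [A1].

In Section {\bf 4} we prove Theorem 1.

\bigskip
\noindent
{\bf 1. Cyclic coverings with prescribed torsion.}
Homology has integral coefficients unless stated otherwise. Fix $P$ and $m$ as in Theorem 3. If $j$ is given, put $J:=J_k$ and let the group $\Gamma:=\langle J\rangle$ act on $P$ through $j$. It also acts on the affine plane $\C^2=\{w=1\}$. We call a polynomial {\it $J$-real} if it is fixed by the antilinear operator $\varphi\mapsto\overline{\varphi\circ J}$. If no $j$ is given, $\Gamma$ is trivial and $J$-reality is an empty condition. Two curves are called {\it transversal} if the reduced curves meet only at smooth points, and there transversally. We use two remarks.

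First, a $\Gamma$-invariant curve in $\C^2$ has a reduced $J$-real equation. Indeed, an antilinear operator of finite order on a complex line has a nonzero fixed vector.

Second, if $|\Gamma|$ divides $D>0$, there is a $J$-real form of degree $D$ whose zero curve in $\PP^2$ is smooth and transversal to a given curve. Indeed, the $J^2$-invariant forms include $x^D,y^D,w^D$, so they have no base point and Bertini's theorem applies. The $J$-real forms are a real form of this vector space, hence are Zariski dense in it.

For a smooth affine surface $X$, let $A(X)\subset H^2(X)$ be the subgroup generated by the classes of algebraic curves.

\begin{Lemma}
The group $H^2(X)/A(X)$ is torsion free. For a curve $\Delta\subset X$, the group $A(X\setminus\Delta)$ is the quotient of $A(X)$ by the classes of the irreducible components of $\Delta$.
\end{Lemma}

\begin{Proof}
Write $X=\bar X\setminus D$, with $\bar X$ smooth and projective and $D$ a curve. Duality gives the exact sequence
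$$
H_2(D)\to H^2(\bar X)\to H^2(X)\to H_1(D).
$$
So $A(X)$ is the quotient of the N\'eron--Severi group ${\rm NS}(\bar X)$ by the components of $D$. This gives the second assertion. The group $H_1(D)$ is free, and $H^2(\bar X)/{\rm NS}(\bar X)$ is torsion free by the Lefschetz theorem on $(1,1)$-classes. This gives the first.
\end{Proof}

Let $\ell$ be $m$ times the order of $t$ on $P$. Then $t^\ell-1$ and $\Sigma:=1+t+\cdots+t^{\ell-1}$ annihilate $P$.

\begin{Lemma}
There are coprime $J$-real polynomials $\varphi,\rho$ on $\C^2$, with $\varphi$ reduced and not constant, such that the surface
$$
X:=\{(x,y,z)\mid z^\ell=\varphi(x,y),\ \varphi(x,y)\rho(x,y)\ne0\},
$$
with the action $t:z\mapsto e^{-2\pi i/\ell}z$, satisfies $\Tors H_1(X)\cong P$.
\end{Lemma}

\begin{Proof}
Let $G:=\langle t\mid t^\ell\rangle\rtimes\Gamma$, where $JtJ^{-1}=t^{-1}$. The element $\Sigma$ is central in $\Z[G]$. Give $P^\vee:={\rm Hom}(P,\Q/\Z)$ the contragredient action of $G$, and suppose it is generated by $s\ge1$ elements.

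Choose points $o_1,\dots,o_s\in\C^2$ with free and disjoint $\Gamma$-orbits. Through $o_i$ choose two lines $L_i\ne L_i'$ that contain no other point of these orbits. Let $\psi$ be a reduced $J$-real equation of the union of all $\Gamma$-translates of these lines. Put $\varphi:=\epsilon+\psi$ with $\epsilon>0$ small, so that $\varphi$ is reduced. The group $G$ acts on the smooth connected affine surface $X_0:=\{z^\ell=\varphi\ne0\}$, with $J$ acting on $z$ by conjugation. It acts on $A(X_0)$ by $\gamma[D]=[\gamma D]$. This is the natural action on cohomology, with a change of sign for the antiholomorphic elements.

The surface $X_0$ contains the lines $D_i:=L_i\times\{\epsilon^{1/\ell}\}$. Near $o_i$ take coordinates $\xi,\eta$ with $\psi=\xi\eta$ and $L_i=\{\xi=0\}$. For small $\epsilon$, the conditions
$$
|z|=\epsilon^{1/\ell},\qquad -2\pi/\ell\le\arg z\le0,\qquad \xi\eta=z^\ell-\epsilon,\qquad|\xi|=|\eta|
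$$
define a $2$-sphere $c_i\subset X_0$. Near its two poles it is a graph over a disk in the $\xi$-plane. So it meets each of $D_i$ and $tD_i$ with intersection number $\pm1$. It meets no other $G$-translate of $D_1,\dots,D_s$.

Consider the $G$-linear map
$$
\Theta:A(X_0)\to\Z[G]^s,\qquad \Theta(D)_i:=\sum_{\gamma\in G}(c_i\cdot\gamma^{-1}D)\,\gamma .
$$
For any divisor $D$, the divisor $\Sigma D$ is pulled back from $\C^2$, and so is principal. Hence $\Theta$ takes values in the kernel of $\Sigma$, which is $(\Z[G](1-t))^s$. It follows that $\Theta(D_i)$ is $\pm(1-t)$ times the $i$-th basis vector. The image of $\Theta$ is therefore $(\Z[G](1-t))^s\cong(\Z[G]/\Sigma)^s$. We obtain a $G$-linear surjection $A(X_0)\to P^\vee$. Let $K$ be its kernel.

On an affine surface every line bundle is very ample. By Bertini's theorem, every element of $A(X_0)$ is thus the class of an irreducible curve. Represent finitely many generators of $K$ in this way, and let $\Delta$ be the union of the $G$-translates of these curves. Then $\Delta$ is the zero set in $X_0$ of a $J$-real polynomial $\rho(x,y)$ coprime to $\varphi$. By Lemma 1 the surface $X=X_0\setminus\Delta$ has $A(X)\cong P^\vee$. This group is finite, so by Lemma 1 again it equals $\Tors H^2(X)=(\Tors H_1(X))^\vee$.
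\end{Proof}

We call $a\ge1$ a {\it period} of a form $g$ on $\C^3$ if, in some embedded resolution of its zero curve in $\PP^2$, all multiplicities of the total transform of the divisor of $g$ divide $a$.

\begin{Lemma}
There is a $J$-real form $g$ on $\C^3$ with a period $a$, such that $d:=\deg g$ is divisible by $am^3|\Gamma|$, the surface $\{g=1\}$ is connected, and $\Tors H_1(\{g=1\})\cong P$. Here $t$ acts as multiplication by $e^{2\pi i/d}$.
\end{Lemma}

\begin{Proof}
Homogenize $\varphi\rho^\ell$ to a form $g_0$ that is divisible by $w$ and whose degree $d_0$ is a multiple of $\ell|\Gamma|$. Let $a$ be a period of $g_0$ divisible by $\ell$, and let $d>d_0$ be a multiple of $am^3|\Gamma|$. Choose a $J$-real form $Q$ of degree $(d-d_0)/\ell$ whose zero curve is smooth and transversal to $\{g_0=0\}$. Put $g:=g_0Q^\ell$. Then $a$ is also a period of $g$.

In $\C^2$ let $U_0:=\{\varphi\rho\ne0\}$ and $U:=U_0\setminus\{Q=0\}$. Oka and Sakamoto [O-S] proved that if affine plane curves of degrees $d_1,d_2$ meet in $d_1d_2$ distinct points, then the fundamental group of the complement of their union is the product of the groups of the two complements. The complement of $\{Q=0\}$ has group $\Z$, since this curve is smooth and transversal to the line at infinity. Hence $\pi_1U=\pi_1U_0\times\Z$, where the second coordinate is the winding number of $Q$.

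The points of $\{g=1\}$ are the $\lambda\cdot(x,y,1)$ with $(x,y)\in U$ and $\lambda^d\varphi\rho^\ell Q^\ell=1$. Send such a point to
$$
\big((x,y,\lambda^{-d/\ell}(\rho Q)^{-1}),\ \lambda\big)\in X\times\C^*.
$$
This map commutes with $t$, which acts on $\C^*$ by a rotation. Let $\chi:\pi_1U_0\to\Z$ be the winding number of $\varphi\rho^\ell$. It takes the value $1$ on a meridian of $\{\varphi=0\}$, so $\{g=1\}$ is connected. We have
$$
\pi_1\{g=1\}=\{(\gamma,b)\mid\chi(\gamma)+\ell b\in d\Z\},\qquad
\pi_1X=\{\gamma\mid\chi(\gamma)\in\ell\Z\}.
$$
On fundamental groups our map is $(\gamma,b)\mapsto(\gamma,-(\chi(\gamma)+\ell b)/d)$. This is bijective, because $\ell$ divides $d$. So $H_1(\{g=1\})\cong H_1(X)\oplus\Z$ as $\Lambda$-modules.
\end{Proof}

\bigskip
\noindent
{\bf 2. Passing to an isolated singularity.}
Take $g$ from Lemma 3 and put $e:=2m^2$, $N:=ed$. In this section the exponential function is written $\exp$. Let $h$ be a $J$-real form of degree $N$ whose zero curve is smooth and transversal to $\{g=0\}$. The polynomial of Theorem 3 is
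$$
f:=g+h.
$$
It is $J$-real and has multiplicity $d$.

On the smooth affine surface $Y:=\{h=1\}$ consider, for small $\kappa>0$, the tube $Y_{\le\kappa}:=\{|g|\le\kappa\}$ and the fiber $Y_\kappa:=\{g=\kappa\}$. Two commuting automorphisms act on $H_*(Y_{\le\kappa},Y_\kappa)$. One is the monodromy $\tau$ of $g|_Y$ around $0$. The other, $\sigma$, is induced by multiplication by $\exp(2\pi i/d)$.

\begin{Lemma}
The critical point $0$ of $f$ is isolated. Up to homotopy equivalence, its monodromy is a map of pairs $T:(F,F^-)\to(F,F^-)$ such that:

{\rm (1)} $T^d$ is the identity on $F^-$, and $H_*(F^-)\cong H_*(\{g=1\})$ as $\Lambda$-modules.

{\rm (2)} There is an isomorphism $H_*(F,F^-)\cong H_*(Y_{\le\kappa},Y_\kappa)$, under which $t^e=\sigma\tau^{e-1}$.
\end{Lemma}

\begin{Proof}
{\it The map $\Phi:=(g,h)$.} Near a point $x\ne0$ of $\{g=h=0\}$ there are functions $\xi,\eta$ with independent differentials such that $g$ is a power of $\xi$ and $h=\eta$. So $f$ is regular there. A critical point of $f$ near $0$ satisfies $g+h=0$, and also $g+eh=0$ by Euler's formula. Hence $0$ is an isolated critical point.

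The set $\{g=h=0\}$ is a union of lines through $0$. So we can choose these charts such that $(\xi,\eta)$ is a submersion on the unit sphere $S^5$. For some $r>0$ they cover $S^5\cap\{|g|\le r,|h|\le r\}$.

A critical point of $\Phi$ with $g\ne0$ lies over a critical point of the function $h/g^e$ on $\PP^2\setminus\{g=0\}$, and this function has finitely many critical values. So there is a constant $C$ with
\begin{equation}
|h|\le C|g|^e\quad\hbox{at all critical points of $\Phi$ with $g\ne0$.}
\end{equation}

Let $W:=\{\|x\|\le1,\ |h|\le r\}$. The neighborhoods $\lambda W$, with $\lambda>0$ small, can replace balls in the definition of the Milnor fibration, up to fiber homotopy equivalence. Indeed, they are the sublevel sets of a proper continuous semialgebraic function. By Hardt's triviality theorem, the inclusion of one of them in another is a homotopy equivalence on the fibers of $f$ close enough to $0$, and one interleaves them with balls. The same holds for $g$.

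Now $\lambda^{-d}f(\lambda x)=g(x)+\lambda^{N-d}h(x)$. We replace $h$ by $\lambda^{N-d}h$, which preserves (1) and changes $Y$ by a homothety. Then $W=\{\|x\|\le1,\ |h|\le r_1\}$ is itself a Milnor neighborhood for $f$ and $g$, where $r_1=\lambda^{N-d}r$ is as small as we wish. By (1) and the charts, the set
$$
\Omega:=\{(\alpha,\beta)\in\C^2\mid 0<|\alpha|\le3|\beta|\le3r_1\}
$$
contains no critical value of $\Phi$ or of $\Phi|_{S^5}$. So $\Phi$, restricted to the unit ball, is a fibration over $\Omega$.

Outside the ball and over the bidisk $\{|\alpha|\le r,|\beta|\le r_1\}$, the charts and the homotheties give local vector fields that annihilate $g$ and $h$ and decrease the norm. Gluing them, we obtain:

\smallskip
$(*)$ The preimage in $\C^3$ of any subset of this bidisk retracts by deformation onto its intersection with the unit ball.

\smallskip
For $0<\delta\ll r_1$ put
$$
F_\theta:=W\cap\{f=\delta\exp(i\theta)\},\qquad F_\theta^-:=F_\theta\cap\{|h|\le\delta/2\}.
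$$
By the transversality just established, these pairs of manifolds with corners form a bundle over the circle. Let $(F,F^-)$ be its fiber at $\theta=0$.

{\it The inner part.} For $0\le s\le1$ consider the sets
$$
\{\|x\|\le1,\ |h|\le\delta/2,\ g+sh=\delta\exp(i\theta)\}.
$$
On them $\delta/2\le|g|\le3\delta/2$. The map $\Phi$ is a submersion at their points with $|h|=\delta/2$, and $\Phi|_{S^5}$ is a submersion at their points on $S^5$. A critical point of $g+sh$ on one of them would be critical for $\Phi$ and satisfy $g+seh=0$. By (1) we would get $\delta/(2e)\le|h|\le C(3\delta/2)^e$, which is false for small $\delta$.

By Ehresmann's theorem, the bundle of the $F_\theta^-$ is therefore isomorphic to the bundle for $s=0$. In the latter, multiplication by $\exp(i\theta/d)$ is a parallel transport. Its fiber is a deformation retract of the Milnor fiber $W\cap\{g=\delta\}$ of $g$, because $\Phi$ is a fibration over $\Omega$. We extend the resulting transport of the $F_\theta^-$ to the $F_\theta$. This proves assertion (1).

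{\it The outer part.} In the line $\alpha+\beta=\delta\exp(i\theta)$, the disk $|\beta|\le r_1$ retracts onto the union of the two tangent disks $|\beta|\le\delta/2$ and $|\alpha|\le\delta/2$. The closure of their complement lies in $\Omega$. By excision and $(*)$, inclusions identify $H_*(F_\theta,F_\theta^-)$ with $H_*(E_\theta,E_\theta')$, where
$$
E_\theta:=\bigcup_{|s|\le1/2}\{x\in\C^3\mid g=\delta\exp(i\theta)s,\ \ h=\delta\exp(i\theta)(1-s)\},
$$
and $E_\theta'$ is the part with $s=1/2$. Substitute
$$
x=\exp(i\theta/N)\,(\delta(1-s))^{1/N}\,y,
$$
with principal values of the roots. Then $y\in Y$ and
$$
g(y)=\exp\big(i\theta(1-1/e)\big)\cdot\delta^{1-1/e}\,s(1-s)^{-1/e}.
$$
On $|s|\le1/2$ the function $s(1-s)^{-1/e}$ is injective with star-shaped image, since $1+s/(e(1-s))$ has positive real part. Its modulus is largest at $s=1/2$. Moreover, $g|_Y$ is a fibration over a small punctured disk. So, with $\kappa=(\delta/2)^{1-1/e}$, the substitution identifies $H_*(E_\theta,E_\theta')$ with the homology of $Y_{\le\kappa}$ relative to the fiber over $\kappa\exp(i\theta(1-1/e))$.

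The substitutions for $\theta=2\pi$ and $\theta=0$ differ by the factor $\exp(2\pi i/N)$. Thus $t$ is the transport of the fiber through the angle $2\pi(1-1/e)$, followed by multiplication by $\exp(2\pi i/N)$. These operations commute, and the $e$-th power of their product is $\sigma\tau^{e-1}$.
\end{Proof}

Put $B:=H_2(F,F^-)$ and $\nu:=1+t^d+\cdots+t^{(e-1)d}$. Then $u\nu=t^N-1$.

\begin{Lemma}
The group $B$ is free abelian, and $u\nu B\subset m^3B$. If $m'$ divides $m^2$ and $b\in B$ satisfies $ub\in m'B$, then $b\in m'B+\nu B$.
\end{Lemma}

\begin{Proof}
By $(*)$ and a homothety, we may cut $Y_{\le\kappa}$ down to its intersection with a large ball, on which $g$ is proper. So $Y_{\le\kappa}$ has the homotopy type of the affine curve $Y\cap\{g=0\}$. Both $Y_{\le\kappa}$ and $Y_\kappa$ thus have the homotopy type of finite graphs. Hence $B$ embeds in the free group $H_1(Y_\kappa)$, and the pair has no homology above degree $2$. It has none below degree $2$ either, since $F$ is simply connected and $F^-$ is connected.

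The projection $Y\to\PP^2$ is \'etale, so the divisor of $g|_Y$ has a normal crossing model whose multiplicities divide $a$. By the description of the monodromy from such a model [C],[AC1], the map $\tau^a$ is isotopic to a product of Dehn twists along disjoint curves. Thus $(\tau^a-1)^2=0$ on $B$, and $\tau^{ai}\equiv1$ modulo $i$ for all integers $i\ge1$. As $am^3$ divides $d$, Lemma 4 gives on $B$, for every prime $p\mid m$,
$$
t^N=\tau^{(e-1)d}\equiv1\pmod{m^3},\qquad
t^{N/p}=\sigma^{d/p}\tau^{(e-1)d/p}\equiv\sigma^{d/p}\pmod p .
$$

The group $C_p$ of $p$-th roots of unity acts freely on $(Y_{\le\kappa},Y_\kappa)$. So $B/pB$ is the only homology of a bounded complex of free $\F_p[C_p]$-modules. These modules are both projective and injective, and the ring is local. Hence $B/pB$ is free over $\F_p[C_p]$, where the generator acts as $t^{N/p}=(1+u)^{e/p}$.

Let $p^v$ be the exact power of $p$ in $e$, and let $B_0$ be the generalized kernel of $u$ in $B/pB$. It is a direct summand, so it is free over $\F_p[C_p]$ too. On $B_0$ we have $u^{p^v}=0$, and the operators $(1+u)^{e/p}-1$ and $\nu$ are unit multiples of $u^{p^{v-1}}$ and $u^{p^v-1}$ respectively. By freeness, the kernel of $u^{p^{v-1}}$ has dimension $(\dim B_0)/p$. A Jordan block of size $l\le p^v$ contributes $\min(l,p^{v-1})\ge l/p$ to this dimension, with equality only for $l=p^v$. So all blocks have size $p^v$, and $\ker u={\rm im}\,\nu$ on $B/pB$.

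Among modules annihilated by $u\nu$, the property $\ker u={\rm im}\,\nu$ passes to extensions. So it holds on $B/m'B$.
\end{Proof}

\bigskip
\noindent
{\bf 3. Reading the torsion from the monodromy.}
Put $M:=H_2(F)=M(f)$ and $H:=H_1(F^-)$, and identify $P$ with $\Tors H$. We have the exact sequence of $\Lambda$-modules
$$
H_2(F^-)\to M\to B\to H\to0 .
$$
Write $x'\in B$ for the image of $x\in M$, and $\bar b\in H$ for the image of $b\in B$. Let $B'\subset B$ be the image of $M$, and put $I:=mB'+uB'$.

By Lemma 4, $u$ annihilates $H_2(F^-)$ and $H$. So $uB\subset B'$, and $\nu$ acts on $H$ as $e=2m^2$. Since $m$ annihilates the torsion of $H$, we have
\begin{equation}
m^2b\in B'\ \Longrightarrow\ mb\in B'\ \Longrightarrow\ m^2b\in I .
\end{equation}
Finally, $\nu=e+\binom e2u+\cdots$ lies in the ideal $(m^2,u^2)$.

\medskip
\begin{Proof}[Proof of Theorem 3]
{\it Step 1. The map $x\mapsto x'$ induces an isomorphism}
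$$
V/(mV+uV+\ker u|_V)\ \cong\ B'/I .
$$
The kernel of $M\to B'$ is annihilated by $u$. So we only have to show that $ux\in m^2M$ implies $x'\in I$. By Lemma 5 we can write $x'=m^2b_1+u^2b_2$. Here $u^2b_2\in uB'$. Hence $m^2b_1\in B'$, and (2) gives $x'\in I$.

{\it Step 2. The map $\iota:P\to B'/I$, $\bar b\mapsto ub$, is injective.} It is clearly well defined and $\Lambda$-linear. Suppose $ub=ub_1+mb_2$ with $b_1,b_2\in B'$. Lemma 5 gives $b-b_1\in mB+\nu B$, so $\bar b\in mH$. But $P\cap mH=mP=0$.

{\it Step 3. The image in the theorem is contained in $\iota(P)$.} Let $x\in M$ satisfy $mx\in uM+m^2M$. After changing $x$ by an element of $mM$, we have $mx=uy$ with $y\in M$. By Lemma 5,
$$
y'=mb+\nu b_1\qquad\hbox{and}\qquad u\nu b_1=m^3b_2
$$
for some $b,b_1,b_2\in B$. As $B$ is torsion free, $x'=ub+m^2b_2$. By (2) we get $x'\equiv ub$ modulo $I$. Put $b_0:=b+2mb_1$. Then $ub_0\equiv ub$ modulo $I$, and
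$$
m\bar b_0=m\bar b+e\bar b_1=\overline{y'}=0 .
$$
So $\bar b_0\in P$, and $x'$ represents $\iota(\bar b_0)$.

{\it Step 4. The image contains $\iota(P)$.} Let $b\in B$ with $\bar b\in P$. Represent $b$ by a singular $2$-chain $\beta$ in $F$ with boundary in $F^-$. Since $m\bar b=0$, there is a $2$-chain $\zeta$ in $F^-$ with $\partial\zeta=m\,\partial\beta$. The map $T^d$ is the identity on $F^-$, so both $T^d\beta-\beta$ and $m\beta-\zeta$ are cycles. Let $x$ and $y$ be their classes in $M$. Then $x'=ub$, and $uy=mx$ because $T^d\zeta=\zeta$.
\end{Proof}

\bigskip
\noindent
{\bf 4. Self-conjugate singularities.}
We first reduce a self-conjugacy to an antilinear map of finite order. Then we apply A'Campo's averaging of monodromy vector fields.

\medskip
\begin{Proof}[Proof of Theorem 1(a)]
Let $\mu$ be the Milnor number, and put ${\cal O}:=\C\{x_0,\dots,x_n\}/\mathfrak m^{\mu+2}$, where $\mathfrak m$ is the maximal ideal. The $\R$-algebra automorphisms of ${\cal O}$ that preserve $f{\cal O}$ form a real algebraic group. Each is $\C$-linear or antilinear, and by hypothesis an antilinear one exists. The group has finitely many components, so a maximal compact subgroup meets them all. Elements of finite order are dense in a compact Lie group. Hence there is an antilinear element of finite order. An odd power of it has order $2^k$ for some $k\ge1$.

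By averaging, choose complex complements of $\mathfrak m^2$ in $\mathfrak m$, and of $f\mathfrak m$ in $f{\cal O}$, that are invariant under this element. A basis of the first gives coordinates in which the element acts as $\varphi\mapsto\overline{\varphi\circ J}$, with $J$ antilinear of order $2^k$. The second is a line, so it contains a nonzero fixed vector. This vector is a $J$-real polynomial of degree at most $\mu+1$, and is the $(\mu+1)$-jet of a unit multiple of $f$. By finite determinacy we may assume that $f$ itself is $J$-real.

Take the Milnor ball for a $J$-invariant hermitian norm. An equivariant tubular retraction, together with $f$, identifies a neighborhood of the link in the sphere with the product of the link and a disk. On the disk $J$ acts by conjugation. Let $\xi$ be a vector field on the Milnor tube with $df(\xi)=2\pi if$, which on this neighborhood rotates the disks. The field $-J_*\xi$ has the same properties. So has
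$$
\eta:=2^{-k}\sum_{l=0}^{2^k-1}(-1)^lJ^l_*\xi ,
$$
and $J_*\eta=-\eta$. The time one flow $T$ of $\eta$ on a fiber $F$ over a positive real number represents the geometric monodromy, and $J|_F$ conjugates $T$ to $T^{-1}$.
\end{Proof}

For part (b) we need a suitable finite module. We prescribe its symmetries by a system of subspaces, a device going back to Brenner [B].

\begin{Lemma}
Let $p$ be a prime such that $2^k$ does not divide $p^2-1$. There is a finite $\Lambda$-module $P$ of $p$-power order that has an inversion $j$ with $j^{2^k}=1$, and all of whose inversions have order divisible by $2^k$.
\end{Lemma}

\begin{Proof}
Let $O:=\Z_p[j]/(j^{2^k}-1)$, where $\Z_p$ denotes the $p$-adic integers. In $E:=O\oplus O$ consider the $\Z_p$-direct summands
$$
E_1:=O\oplus0,\qquad E_2:=0\oplus O,\qquad E_3:=\{(v,v)\},
$$
$$
E_4:=\{(v,jv)\},\qquad E_5:=\Z_p[j^2]\oplus0,
$$
and put $E_{-i}:=jE_i$. So $E_{-i}=E_i$ for $1\le i\le4$. Let $\tilde E$ be the external direct sum of these ten modules, with $t$ acting on $E_i$ as the scalar $(1+p)^i$. The maps $j:E_i\to E_{-i}$ form an inversion $j$ of $\tilde E$ with $j^{2^k}=1$. The kernel $L$ of the surjective sum map $\tilde E\to E/pE$ is stable under $t$ and $j$.

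Let $c$ be any inversion of $L$. It is $\Z_p$-linear, and on $L\otimes\Q$ it exchanges the eigenspaces $E_i\otimes\Q$ and $E_{-i}\otimes\Q$. Since $L\cap(E_i\otimes\Q)=pE_i$, it maps $E_i$ onto $E_{-i}$. Hence it induces an automorphism of $\tilde E/L=E/pE$ that carries the image of $E_i$ to the image of $E_{-i}$. The cases $i=1,2,3$ show that this automorphism acts by one and the same map on both factors $O/pO$. The case $i=4$ shows that this map is multiplication by a unit. The case $i=5$ shows that the unit is $jv$ with $v\in\F_p[j^2]$.

We claim that $(jv)^{2^{k-1}}\ne1$. If $p=2$, then $v^{2^{k-1}}=1$, whereas $j^{2^{k-1}}\ne1$. Let $p$ be odd. For $l\ge1$, the exponent of $2$ in $p^{2^l}-1$ grows by one with $l$, and for $l=1$ it is at most $k-1$. So there is a finite field of characteristic $p$ whose multiplicative group has Sylow $2$-subgroup of order $2^{k-1}$. Send $j^2$ to a generator of this subgroup, which is a nonsquare. Then $(jv)^2=j^2v^2$ is sent to a nonsquare, whose order is divisible by $2^{k-1}$. This proves the claim.

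So $L$ has no inversion with $c^{2^{k-1}}=1$. An inverse limit of nonempty finite sets is nonempty, so the same holds for $P:=L/p^bL$ for some $b\ge1$. Odd powers of inversions are inversions. Hence every inversion of $P$ has order divisible by $2^k$.
\end{Proof}

\begin{Proof}[Proof of Theorem 1(b)]
Apply Theorem 3 to the pair $(P,j)$ of Lemma 6 with $m=p^b$, and put $q:=m^2$. An inversion of $f$ over $\Z/q$ induces an inversion of $P$, so its order is divisible by $2^k$. Add $n-2$ squares of new variables to $f$, and extend $J_k$ by complex conjugation of these variables. The resulting polynomial is $J_k$-real, so its singularity is self-conjugate. By the proof of (a), the restriction of $J_k$ to the Milnor fiber conjugates the monodromy to its inverse. Its order divides $2^k$, and it induces an inversion over $\Z/q$. So its order is exactly $2^k$.
\end{Proof}

\bigskip
\noindent
{\bf References.}

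\noindent
[AC1] N. A'Campo, {\it La fonction z\^eta d'une monodromie}, Comment. Math. Helv. {\bf 50} (1975), 233--248.

\noindent
[AC2] N. A'Campo, {\it Monodromy of real isolated singularities}, Topology {\bf 42} (2003), 1229--1240.

\noindent
[AC-P] N. A'Campo and P. Portilla Cuadrado, {\it Plane curve singularities via divides}, arXiv:2503.10424.

\noindent
[A1] E. Artal Bartolo, {\it Forme de Jordan de la monodromie des singularit\'es superisol\'ees de surfaces}, Mem. Amer. Math. Soc. {\bf 109} (1994), no. 525.

\noindent
[A2] E. Artal Bartolo, {\it Superisolated singularities and friends}, arXiv:2503.18176.

\noindent
[B] S. Brenner, {\it Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra {\bf 6} (1967), 100--114.

\noindent
[C] C. H. Clemens, {\it Picard--Lefschetz theorem for families of nonsingular algebraic varieties acquiring ordinary singularities}, Trans. Amer. Math. Soc. {\bf 136} (1969), 93--108.

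\noindent
[C-D-S] D. C. Cohen, G. Denham and A. I. Suciu, {\it Torsion in Milnor fiber homology}, Algebr. Geom. Topol. {\bf 3} (2003), 511--535.

\noindent
[G] R. Gow, {\it The equivalence of an invertible matrix to its transpose}, Linear and Multilinear Algebra {\bf 8} (1980), 329--336.

\noindent
[G-Z] S. M. Gusein-Zade, {\it Index of a singular point of a gradient vector field}, Funct. Anal. Appl. {\bf 18} (1984), 6--10.

\noindent
[H] R. Hartley, {\it Knots and involutions}, Math. Z. {\bf 171} (1980), 175--185.

\noindent
[H-S] R. A. Horn and V. V. Sergeichuk, {\it Congruences of a square matrix and its transpose}, Linear Algebra Appl. {\bf 389} (2004), 347--353.

\noindent
[O-S] M. Oka and K. Sakamoto, {\it Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan {\bf 30} (1978), 599--602.

\noindent
[Sh] G. Shimura, {\it On the field of rationality for an abelian variety}, Nagoya Math. J. {\bf 45} (1972), 167--178.

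\noindent
[Si] D. Siersma, {\it The monodromy of a series of hypersurface singularities}, Comment. Math. Helv. {\bf 65} (1990), 181--197.

\noindent
[To] H. Tokunaga, {\it Splitting curves on a rational ruled surface, the Mordell--Weil groups of hyperelliptic fibrations and Zariski pairs}, arXiv:0905.0047.

\noindent
[W] W. Whitten, {\it Inverting double knots}, Pacific J. Math. {\bf 97} (1981), 209--216.

\end{document}
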